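\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\begin{document}

\title[Sharp estimates for Wilson loop expectations]{Sharp estimates for Wilson loop expectations in lattice gauge theories with finite gauge groups}
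\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Lattice gauge theory, Wilson loop, cluster expansion, perimeter law.}
\subjclass[2020]{81T25, 82B20, 70S15}

\begin{abstract}
The first order formula for Wilson loop expectations is proved with an error bound that is valid for all finite gauge groups, representations, couplings and self avoiding loops, in all dimensions $m\geq 3$. In four dimensions the error is at most a universal constant times $d|G|^2e^{-4\beta\Delta_G}$, and both exponents are optimal. This sharpens a theorem of Cao. For a class of loops containing all rectangles we obtain a relative error bound, and with it the perimeter law and the quark potential for non-Abelian finite groups. For general self avoiding loops the relative bound is false, since the expectation can be negative at arbitrarily weak coupling. The main steps are (1) writing the theory as a polymer model with pair exclusion only, and (2) bounding the failure of the Wilson loop to factor over polymers.
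\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Motivation}

Wilson loops are the basic observables of a lattice gauge theory, and the decay of their expectations with the size of the loop distinguishes the phases of the model; see \cite{Ch2018, Seiler} for background. For finite gauge groups at weak coupling, the leading behavior was found by Chatterjee \cite{Ch2020} for $\Z_2$, by Forsstr\"om, Lenells and Viklund \cite{FLV} in the Abelian case, and by Cao \cite{Cao} in general. These results have additive errors, so they say little once the expectation is small. For $\Z_2$, Forsstr\"om and Viklund \cite{FV} used a cluster expansion to estimate the logarithm of the expectation for all loops, and they suggested that any finite group might be treated similarly.

For non-Abelian groups there is an obstruction. Distant defects interact when they are linked, and this interaction is not pairwise. An expansion in terms of knots was proposed by Szlach\'anyi and Vecserny\'es \cite{SV}, but Adhikari and Cao \cite[Section 1.2]{AC} report that they could not reconstruct its proof, and they regard a cluster expansion as not yet available. In this paper we construct one. We use it to put Cao's theorem in a sharp form, and to find out how far the results of \cite{FV} extend.

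\subsection{Main result}

Fix $m\geq 3$. Let $G$ be a nontrivial finite group, and let $\rho$ be a unitary representation of $G$ with dimension $d$ and character $\chi$. Let $\Lambda$ be a cube in $\Z^m$ of side length $N$, with vertices $\Lambda_0$, edges $\Lambda_1$ and plaquettes $\Lambda_2$. A configuration $\sigma$ assigns an element of $G$ to each directed edge, with $\sigma_{(y,x)}=\sigma_{(x,y)}^{-1}$. We write $\sigma_\gamma$ for the ordered product of $\sigma$ along a path $\gamma$, and $\sigma_p$ for the product around a plaquette $p$. For $\beta\geq0$, the lattice gauge theory on $\Lambda$ is the probability measure
\[ \mu_{\Lambda,\beta}(\sigma):=Z_{\Lambda,\beta}^{-1}\prod_{p\in\Lambda_2}\varphi_\beta(\sigma_p),\qquad \varphi_\beta(g):=e^{-\beta\Re(\chi(1)-\chi(g))}. \]
Let $\langle\cdot\rangle_{\Lambda,\beta}$ denote its expectation, and let $\langle\cdot\rangle_\beta$ be any subsequential limit as $\Lambda\uparrow\Z^m$. As in \cite{Cao}, a loop is self avoiding if it uses no unoriented edge twice. The Wilson loop variable is $W_\gamma:=\chi(\sigma_\gamma)$. Put
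\[ \Delta_G:=\min_{g\neq1}\Re(\chi(1)-\chi(g)),\qquad r_\beta:=\sum_{g\neq1}\varphi_\beta(g)^{2m-2}, \]
and let $\lambda_1(\beta),\dots,\lambda_d(\beta)\in[-1,1]$ be the eigenvalues of the Hermitian matrix $A_\beta:=r_\beta^{-1}\sum_{g\neq1}\varphi_\beta(g)^{2m-2}\rho(g)$. Our small parameter is
\[ \kappa_\beta:=\Big(\sum_{g\neq1}\varphi_\beta(g)^{m/2}\Big)^{2/m}\leq|G|^{2/m}e^{-\beta\Delta_G}. \]

\begin{theorem}\label{thm:main}
There is a constant $C$, depending only on $m$, such that for all $G$, $\rho$ and $\beta\geq 0$, and every self avoiding loop $\gamma$ of length $\ell$,
\[ \Big|\langle W_\gamma\rangle_\beta-\sum_{i=1}^de^{-\ell r_\beta(1-\lambda_i(\beta))}\Big|\leq Cd\,\kappa_\beta^{2m-4}. \]
In particular, for $m=4$ the error is at most $Cd|G|^2e^{-4\beta\Delta_G}$.
\end{theorem}

\begin{remark}
The main theorem of \cite{Cao} treats $m=4$. It assumes that $\rho$ is faithful, that $\|A_\beta\|_{op}<1$, and that $\beta\Delta_G\geq1000+14\log|G|$. Its error is $(2e+2)de^{-c\beta\Delta_G}$, where $c\leq1/22$ depends on $A_\beta$ and tends to zero as $\|A_\beta\|_{op}\to1$. Theorem \ref{thm:main} needs no such assumptions, and it is informative as soon as $\beta\Delta_G$ exceeds $\frac12\log|G|$ by a universal constant. Unlike \cite{Cao}, we do not compute our constants.
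\end{remark}

Theorem \ref{thm:main} comes from a finer estimate, in which the observable need not be related to $\rho$. Let $\pi$ be an irreducible unitary representation of $G$, with dimension $d_\pi$ and character $\chi_\pi$. Define
\[ w_\gamma:=\frac{\chi_\pi(\sigma_\gamma)}{d_\pi},\qquad a_\beta:=\sum_{g\in G}\varphi_\beta(g)^{2m-2}\Big(1-\frac{\Re\chi_\pi(g)}{d_\pi}\Big). \]

\begin{theorem}\label{thm:relative}
There are $\kappa_0>0$ and $C$, depending only on $m$, such that the following holds when $\kappa_\beta\leq\kappa_0$. For every $\pi$ and every self avoiding loop $\gamma$ of length $\ell$, the expectations $\langle w_\gamma\rangle_{\Lambda,\beta}$ converge as $\Lambda\uparrow\Z^m$, and
\[ \big|e^{\ell a_\beta}\langle w_\gamma\rangle_\beta-1\big|\leq\exp\big(C\kappa_\beta^{2m-4}\ell a_\beta\big)-1. \]
\end{theorem}

For all lengths, this gives the upper bound $|\langle w_\gamma\rangle_\beta|\leq\exp(-\ell a_\beta(1-C\kappa_\beta^{2m-4}))$. For a matching lower bound we impose a condition on the loop. Let $x_0,\dots,x_\ell=x_0$ be the vertices of $\gamma$, and put $t(j):=\min(j,\ell-j)$. For $L\geq1$, we call $\gamma$ \emph{$L$-regular} if, for some choice of starting point,
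\[ |t(j)-t(k)|\leq L\|x_j-x_k\|_\infty\quad\text{for all }j,k. \]
This holds if distances along $\gamma$ are at most $L$ times distances in $\Z^m$. It also allows long stretches of $\gamma$ to run next to each other in opposite directions. For example, the boundary $\gamma_{R,T}$ of an axis parallel $R\times T$ rectangle is $2$-regular for all $R,T\geq1$.

\begin{theorem}\label{thm:perimeter}
\textup{(a)} There are $\kappa_L>0$ and $C_L$, depending only on $m$ and $L$, such that if $\kappa_\beta\leq\kappa_L$ and $\gamma$ is self avoiding and $L$-regular, then
\beq\label{eq:perimeter} \langle w_\gamma\rangle_\beta=e^{-\ell a_\beta(1+\xi)}\quad\text{for some $\xi\in\C$ with }|\xi|\leq C_L\kappa_\beta^{2m-4}. \eeq
If $d_\pi=1$, this holds for every self avoiding loop, with constants depending only on $m$.

\textup{(b)} There is $C$, depending only on $m$, such that if $\varrho:=C\kappa_\beta\leq1/2$, then $\langle w_{\gamma_{R,T}}\rangle_\beta>0$, and there are real numbers $V(R),c(R),v,c$ for which
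\begin{align*}
\big|\log\langle w_{\gamma_{R,T}}\rangle_\beta+V(R)T-c(R)\big|&\leq C(R+T)\varrho^{T/7},\\
\big|\log\langle w_{\gamma_{R,T}}\rangle_\beta+2v(R+T)-c\big|&\leq C(R+T)\varrho^{\min(R,T)/7}
\end{align*}
for all $R,T\geq1$. Moreover $|V(R)-2v|\leq C\varrho^{R/7}$ and $|v-a_\beta|\leq C\kappa_\beta^{2m-4}a_\beta$.
\end{theorem}

The function $V$ is the static quark potential. For $\Z_2$, Forsstr\"om and Viklund \cite{FV} proved \eqref{eq:perimeter} with an explicit second order term, as well as the existence of $V(R)$ and of its limit.

One would like \eqref{eq:perimeter} to hold for all self avoiding loops and all $\pi$. Our last theorem shows that it does not. It also shows that the two exponents in Theorem \ref{thm:main} cannot be improved.

\begin{theorem}\label{thm:sharp}
Let $m=4$.

\textup{(a)} Let $\rho=\pi$ be faithful and irreducible. If $\beta\to\infty$ and $\gamma$ is a square whose length satisfies $\ell a_\beta\to1$, then
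\[ e^{4\beta\Delta_G}\big(\langle w_\gamma\rangle_\beta-e^{-\ell a_\beta}\big)\to-18/e. \]

\textup{(b)} Let $\rho$ be the regular representation, and let $\beta\Delta_G=\frac12\log|G|-x\geq0$ with $x>0$. For some subsequential limit and some loop $\gamma$ of length $4$,
\[ \langle W_\gamma\rangle_\beta\leq\frac{d\log3}{x},\qquad\text{while}\qquad\sum_{i=1}^de^{-4r_\beta(1-\lambda_i(\beta))}\geq d\exp(-8e^{6x}|G|^{-2}). \]

\textup{(c)} Let $G$ be the quaternion group of order $8$, and let $\rho=\pi$ be its two dimensional irreducible representation. For every sufficiently large $\beta$ there is a loop $\gamma$ with no repeated vertex such that $\langle W_\gamma\rangle_\beta<0$. For this loop, $\langle W_\gamma\rangle_{\beta'}=0$ for some $\beta'>\beta$.
\end{theorem}

\begin{remark}
The value $\frac12\log|G|$ in (b) is asymptotically the transition point of the Potts lattice gauge theory; see \cite{LMR}. The loops in (c) are the shifted double winding loops that Greensite and H\"ollwieser \cite{GH} introduced to test models of confinement for $SU(2)$. We do not claim that regularity is necessary for \eqref{eq:perimeter}.
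\end{remark}

Here is an outline of the proof. A group of defects decouples from the others when a box containing it meets no other defect \cite{Cao}. We declare two groups compatible if their boxes are disjoint, or if their distance exceeds the \emph{smaller} of their diameters. This is a pairwise condition, and it ensures that the smallest group in a compatible family can always be removed. The resulting polymers are disconnected, but there are only exponentially many of each size. This kind of partition is due to Fr\"ohlich and Spencer \cite{FS} and Imbrie \cite{Imbrie} for long range Ising models; see \cite{ABM, ABMRW} for the multidimensional version and its cluster expansion. The parameter $\kappa_\beta$ arises when the weight of a polymer is bounded by H\"older's inequality over the $m$ axial gauges.

The Wilson loop does not factor over polymers, because the matrices that they insert into the loop do not commute. We expand around the factored expression, and control the remainder with an operator Cauchy--Schwarz inequality. For regular loops, the remainder can itself be exponentiated. The main notation is collected in an index at the end.

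\section{Preliminaries}

From now on we drop the subscript $\beta$. The letter $C$ denotes a constant depending only on $m$, which may change from line to line. We say that $\kappa$ is small if it is below a suitable positive constant depending only on $m$. The theorems are trivial for the trivial representation $\pi$, so we fix a nontrivial one. Then $a>0$. Put
\[ |g|:=\Big(1-\frac{\Re\chi_\pi(g)}{d_\pi}\Big)^{1/2}=\frac{\|\pi(g)-I\|_{HS}}{\sqrt{2d_\pi}}. \]
We call $|g|$ the length of $g$. It is subadditive, and invariant under conjugation and inversion. We have $a=\sum_g\varphi(g)^{2m-2}|g|^2\leq2r\leq2\kappa^{2m-2}$. By Schur's lemma, a random element $g$ with a conjugation invariant law satisfies
\beq\label{eq:schur} \E\pi(g)=\frac{\E\chi_\pi(g)}{d_\pi}I,\qquad\E(\pi(g)-I)(\pi(g)-I)^*=2\,\E|g|^2\,I. \eeq

\subsection{Gauge transformations and boxes}

A gauge transformation $h:\Lambda_0\to G$ acts by $(h\sigma)_{(x,y)}:=h_x\sigma_{(x,y)}h_y^{-1}$. The support of $\sigma$ is $\supp\sigma:=\{p:\sigma_p\neq1\}$, and its weight is $\prod_p\varphi(\sigma_p)$. We regard $\Lambda$ as a solid cubical complex in $\R^m$. A configuration is \emph{flat} on a subcomplex $Y$ if $\sigma_p=1$ for all plaquettes of $Y$, and \emph{trivial} on $Y$ if $\sigma_e=1$ for all edges of $Y$. If $Y$ is simply connected and $\sigma$ is flat on $Y$, then $\sigma_{(x,y)}=h_x^{-1}h_y$ on $Y$, where $h$ is unique up to left multiplication by a constant. (Simply connected spaces are understood to be connected.)

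A \emph{box} is a product of $m$ nondegenerate intervals with integer endpoints. For a box $B\subseteq\Lambda$, let $B^\circ$ be its interior relative to $\Lambda$, and put $\partial B:=B\setminus B^\circ$. A cell is in $B^\circ$ if its center is. A plaquette with an edge in $B^\circ$ is itself in $B^\circ$. We call $B$ \emph{proper} if all its sides are shorter than $N$. The following is proved in \cite{Cao} for $m=4$; the proof for general $m$ is in the appendix.

\begin{lemma}\label{lem:top}
If $B$ is proper, then $B$, $\partial B$ and $\Lambda\setminus B^\circ$ are simply connected.
\end{lemma}

\subsection{Polymer models}

Let $\mc P$ be a finite set with a symmetric and reflexive relation $\nsim$, called incompatibility. A subset is compatible if no two distinct members are incompatible. For $z:\mc P\to\C$ and $\mc A\subseteq\mc P$, put
\[ \Xi_{\mc A}(z):=\sum_{F\subseteq\mc A\text{ compatible}}\ \prod_{K\in F}z(K),\qquad\Xi:=\Xi_{\mc P}. \]
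Write $X\nsim H$ if a member of $X$ is incompatible with a member of $H$. Put $\mc R_z(H):=\Xi_{\mc A}(z)/\Xi(z)$, where $\mc A$ consists of the elements compatible with every member of $H$. We identify $K$ with $\{K\}$.

\begin{theorem}[Koteck\'y and Preiss \cite{KP}]\label{thm:KP}
Suppose that $\alpha_1,\alpha_2:\mc P\to[0,\infty)$ satisfy
\beq\label{eq:KP} \sum_{K'\nsim K}|z(K')|e^{\alpha_1(K')+\alpha_2(K')}\leq\alpha_1(K)\quad\text{for all }K. \eeq
Then $\Xi_{\mc A}(z)\neq0$ and $\log\Xi_{\mc A}(z)=\sum_{X\subseteq\mc A}\psi_z(X)$ for all $\mc A$. Here $\psi_z(X)$ depends only on the restrictions of $z$ and $\nsim$ to $X$, and it vanishes unless $X$ is connected under $\nsim$. Moreover,
\[ \sum_{X\nsim K}|\psi_z(X)|\exp\Big(\sum_{K'\in X}\alpha_2(K')\Big)\leq\alpha_1(K). \]
\end{theorem}

The logarithm is the branch which vanishes at $z=0$. Under \eqref{eq:KP} we therefore have
\beq\label{eq:ratio} \mc R_z(H)=\exp\Big(-\sum_{X\nsim H}\psi_z(X)\Big),\qquad|\log\mc R_z(H)|\leq\sum_{K\in H}\alpha_1(K). \eeq
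Direct differentiation gives $\partial\log\Xi/\partial z(K)=\mc R_z(K)$. We also use the Mayer formula \cite[Chapter 5]{FrV}: as a formal power series, $\log\Xi(z)$ is a sum over tuples $(K_1,\dots,K_k)$ of $z(K_1)\cdots z(K_k)$, times a coefficient which depends only on the incompatibility graph of the tuple and vanishes unless that graph is connected.

The next lemma is the usual tree bound. In it, each $K$ is a finite nonempty set.

\begin{lemma}\label{lem:tree}
Let $\to$ be a relation on a countable collection of sets $K$. Suppose $y\geq0$ satisfies $\sum_{K':K\to K'}y(K')e^{|K'|}\leq|K|$ for all $K$. Then
\[ \sum_X\prod_{K'\in X}y(K')\leq y(K)e^{|K|}, \]
where $X$ ranges over the finite families containing $K$ in which every member can be reached from $K$ by steps of $\to$ within $X$.
\end{lemma}

\begin{proof}
Let $Y_j(K)$ be the part of the sum in which $j$ steps suffice. Then $Y_0(K)=y(K)$. Choosing a breadth first spanning tree gives $Y_{j+1}(K)\leq y(K)\prod_{K':K\to K'}(1+Y_j(K'))$. By induction, $Y_j(K)\leq y(K)e^{|K|}$ for all $j$.
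\end{proof}

\section{Setting up the cluster expansion}

We assume throughout that $N\geq3$ and $2^{N+1}\geq|G|$. For $P\subseteq\Lambda_2$, put
\[ \Phi(P):=|G|^{1-|\Lambda_0|}\sum_{\sigma:\,\supp\sigma=P}\ \prod_{p\in P}\varphi(\sigma_p). \]
Then $\Phi(\varnothing)=1$. If $\Phi(P)>0$, let $\nu_P$ be the law of the gauge equivalence class of $\sigma$, under $\mu_{\Lambda}$ conditioned on $\supp\sigma=P$.

\subsection{Gluing along boxes}

Let $B$ be a proper box, and let $P$ be a set of plaquettes in $B^\circ$. Let $\mc T_B(P)$ be the set of configurations with support $P$ which are trivial on $\Lambda\setminus B^\circ$. The gauge transformations equal to $1$ outside $B^\circ$ act freely on $\mc T_B(P)$, and the word \emph{orbit} will always refer to this action. A \emph{sample} of $P$ in $B$ is a random element $\tau$ of $\mc T_B(P)$ with two properties. Its orbit is chosen with probability proportional to weight, and its law is invariant under conjugating all edges by a common element of $G$. For instance, one may choose $\tau$ itself with probability proportional to weight.

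Suppose that $\sigma$ is flat on $B$ and that $\tau$ is trivial on $\Lambda\setminus B^\circ$. Write $\sigma_{(x,y)}=h_x^{-1}h_y$ on $B$, with $h=1$ at the lowest corner of $B$. We define the \emph{insertion} of $\tau$ into $\sigma$ by
\[ (\sigma*\tau)_{(x,y)}:=h_x^{-1}\tau_{(x,y)}h_y\quad\text{on }B,\qquad\sigma*\tau:=\sigma\quad\text{elsewhere}. \]
Insertion changes only the edges in $B^\circ$, and the change depends on $\sigma$ only through its restriction to $B$. It commutes with conjugating $\sigma$ and $\tau$ by a common element.

\begin{lemma}\label{lem:local}
Let $\tau$ be a sample in $B$, and let $Y$ be a subcomplex such that $B\cap Y$ is connected or empty. For $\sigma$ flat on $B$, the law of the gauge class of $(\sigma*\tau)|_Y$ depends only on the gauge class of $\sigma|_Y$.
\end{lemma}

\begin{proof}
Let $\sigma,\sigma'$ be flat on $B$ and gauge equivalent on $Y$. Extend $h$ by $1$ outside $B$. Then $h\sigma$ is trivial on $B$, and $h(\sigma*\tau)$ is the edgewise product of $\tau$ and $h\sigma$. So we may assume that $\sigma$ and $\sigma'$ are trivial on $B$. A gauge transformation taking $\sigma$ to $\sigma'$ on $Y$ is then equal to a constant $c$ on $B\cap Y$. It takes $\tau\sigma$ to $(c\tau c^{-1})\sigma'$ on $Y$, and $c\tau c^{-1}$ has the same law as $\tau$.
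\end{proof}

The factorization in the next lemma is due to Cao \cite{Cao} for $m=4$.

\begin{lemma}\label{lem:glue}
Let $B$ be proper. Suppose that $P_1$ is in $B^\circ$, and that no plaquette of $P_2$ is in $B$. Then $\Phi(P_1)$ is the sum of the weights of the orbits in $\mc T_B(P_1)$, and
\[ \Phi(P_1\cup P_2)=\Phi(P_1)\Phi(P_2). \]
If this is positive, the class of $\sigma$ has law $\nu_{P_2}$, and $\tau$ is an independent sample of $P_1$ in $B$, then the class of $\sigma*\tau$ has law $\nu_{P_1\cup P_2}$.
\end{lemma}

\begin{proof}
Let $n_1$ and $n_2$ be the numbers of vertices in $B^\circ$ and outside $B$. By Lemma \ref{lem:top}, a configuration which is flat on $\partial B$ is made trivial on $\partial B$ by exactly $|G|^{1+n_1+n_2}$ gauge transformations. Hence, for a gauge invariant function $f$ supported on such configurations,
\beq\label{eq:fix} |G|^{1-|\Lambda_0|}\sum_\sigma f(\sigma)=|G|^{-n_1-n_2}\sum_{\sigma\text{ trivial on }\partial B}f(\sigma). \eeq
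Let $\mc O(P_2)$ be the set of configurations with support $P_2$ which are trivial on $B$. The configurations with support $P_1\cup P_2$ which are trivial on $\partial B$ are exactly the products $\tau_0\sigma_0$ with $\tau_0\in\mc T_B(P_1)$ and $\sigma_0\in\mc O(P_2)$, and the weights multiply. By Lemma \ref{lem:top}, $\mc T_B(\varnothing)$ is the orbit of the trivial configuration. Likewise, $\mc O(\varnothing)$ consists of the transforms of the trivial configuration by gauge transformations equal to $1$ on $B$. These two sets have $|G|^{n_1}$ and $|G|^{n_2}$ elements. The claims about $\Phi$ now follow from \eqref{eq:fix}.

Choose $\tau_0$ and $\sigma_0$ independently, with probability proportional to weight. By \eqref{eq:fix}, the class of $\sigma_0*\tau_0=\tau_0\sigma_0$ has law $\nu_{P_1\cup P_2}$. The case $P_1=\varnothing$ shows that the class of $\sigma_0$ has law $\nu_{P_2}$. Moving $\tau_0$ within its orbit does not change the class of $\tau_0\sigma_0$, so we may replace $\tau_0$ by $\tau$. Lemma \ref{lem:local} with $Y=\Lambda$ then lets us replace $\sigma_0$ by $\sigma$.
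\end{proof}

\subsection{Polymers}

For nonempty $P\subseteq\Lambda_2$, take the smallest box $B\subseteq\Lambda$ such that $P$ is in $B^\circ$. Put $B(P):=B$ if this box is proper, and $B(P):=\Lambda$ otherwise. Let $D(P)$ be the longest side of $B(P)$. Both $B(P)$ and $D(P)$ are increasing in $P$. Distances between plaquettes are $\ell^\infty$ distances between their centers.

\begin{definition}
Nonempty plaquette sets $P,P'$ are \emph{compatible} if
\[ B(P)^\circ\cap B(P')^\circ=\varnothing\qquad\text{or}\qquad\dist(P,P')>\min(D(P),D(P')). \]
A nonempty set is \emph{irreducible} if it has no partition into two or more pairwise compatible sets. A \emph{polymer} is an irreducible set $K$ with $\Phi(K)>0$.
\end{definition}

Compatible sets are disjoint, and nonempty subsets of compatible sets are compatible. The property for which the definition is designed is the following:
\beq\label{eq:free} \text{if $P,P'$ are compatible and $D(P)\leq D(P')$, no plaquette of $P'$ is in $B(P)$.} \eeq
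Indeed, such a plaquette would be within distance $D(P)$ of $P$, and it would force $B(P')^\circ$ to meet $B(P)^\circ$. In particular, $B(P)$ is proper in the situation of \eqref{eq:free}.

\begin{lemma}\label{lem:decomp}
Every $P\subseteq\Lambda_2$ has a unique partition $F$ into pairwise compatible irreducible sets, and $\Phi(P)=\prod_{K\in F}\Phi(K)$.
\end{lemma}

\begin{proof}
Among the partitions into pairwise compatible sets, take one with the most parts. Since compatibility passes to subsets, its parts are irreducible. Any other partition into compatible sets induces one on each of these parts, and the induced partition must be trivial. So two partitions into compatible irreducible sets refine each other, and are equal. For the product formula, use \eqref{eq:free} and Lemma \ref{lem:glue} to remove a part with the least value of $D$, and repeat.
\end{proof}

For a family $F$ of polymers, write $\Phi(F):=\prod_{K\in F}\Phi(K)$ and $\|F\|:=\sum_{K\in F}|K|$. We have shown that $Z_\Lambda=|G|^{|\Lambda_0|-1}\Xi(\Phi)$. The following estimates make this representation useful. They are proved in Section \ref{sec:proofs3}.

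\begin{lemma}\label{lem:count}
Every irreducible set $K$ has $D(K)\leq2|K|$. There is $b$, depending only on $m$, such that for any point $x$, at most $b^n$ irreducible sets of size $n$ have a plaquette within distance $4n$ of $x$.
\end{lemma}

Call $P$ \emph{interior} if $B(P)$ is disjoint from the boundary of $\Lambda$. For interior sets, the box, the compatibility relation, the set $\mc T(P):=\mc T_{B(P)}(P)$ and the value $\Phi(P)$ do not depend on $\Lambda$. So we may speak of the polymers of $\Z^m$. A \emph{minimal vortex} is the set $P(e)$ of the $2m-2$ plaquettes containing an edge $e$. The only edge in $B(P(e))^\circ$ is $e$, and thus $\Phi(P(e))=r$.

\begin{prop}\label{prop:weights}
\textup{(a)} For every $P\subseteq\Lambda_2$, we have $\Phi(P)\leq(2\kappa)^{|P|}$.

\textup{(b)} If $P$ is interior and $\Phi(P)>0$, then $P$ is a minimal vortex or $|P|\geq4m-6$. If $m=4$ and $|P|=10$, then every orbit in $\mc T(P)$ contains a configuration with exactly two nontrivial edges. These edges lie on a common plaquette, which is not in $P$.

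\textup{(c)} Let $P$ be interior with $\Phi(P)>0$. Let $\tau$ be obtained by choosing an orbit in $\mc T(P)$ with probability proportional to weight, and then a uniformly random minimizer of $\max_e|\tau_e|$ in that orbit. Then
\[ \Phi(P)\,\E\max_e|\tau_e|^2\leq C^{|P|}a\,\kappa^{|P|-(2m-2)}. \]
\end{prop}

By (b) and Lemma \ref{lem:decomp}, an interior set with $\Phi(P)>0$ and $|P|<4m-4$ is a polymer.

\begin{cor}\label{cor:conv}
Let $C_1\geq2$, and suppose $|z(K)|\leq(C_1\kappa)^{|K|}$ for all polymers. If $\kappa$ is sufficiently small in terms of $m$ and $C_1$, then \eqref{eq:KP} holds with $\alpha_1(K)=\alpha_2(K)=|K|$. In the system of interior polymers, it also holds with $\alpha_1(K)=C_2\kappa^{2m-2}|K|\leq|K|$, where $C_2$ depends only on $m$ and $C_1$.
\end{cor}

\begin{proof}
A polymer of size $n$ which is incompatible with $K$ is within distance $2n$ of $K$. There are at most $|K|b^n$ of these, so the sum in \eqref{eq:KP} is at most $|K|\sum_n(e^2bC_1\kappa)^n$. For interior polymers, the series starts at $n=2m-2$.
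\end{proof}

\subsection{Proofs}\label{sec:proofs3}

\begin{proof}[Proof of Lemma \ref{lem:count}]
Let $K$ be irreducible of size $n$. Start with the partition of $K$ into single plaquettes, each of which has $D\leq2$. While there are at least two parts, some two parts $P,P'$ are incompatible, and we merge them. Their boxes intersect, so $D(P\cup P')\leq D(P)+D(P')$. By induction every part satisfies $D(P)\leq2|P|$, which gives the first claim.

At each merger, put $k:=\min(|P|,|P'|)$, and join a plaquette of $P$ to a plaquette of $P'$ at distance at most $2k$. This produces a spanning tree of $K$. By induction, a part of size $n'$ is built using at most $\max(0,n'/j-1)$ mergers with $k\geq j$. Therefore
\[ \sum_{\text{mergers}}\log k\leq\sum_{j\geq2}\frac nj\log\frac j{j-1}\leq n. \]
Root the tree at a given plaquette of $K$. Label each of its edges by twice the displacement between the two centers. The labels $v$ are in $\Z^m\setminus\{0\}$, and the product of their norms is at most $(4e)^n$. The root, the underlying plane tree and the labels determine $K$. There are at most $4^n$ plane trees, so the number of possible $K$ with a given root is at most
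\[ 4^n(4e)^{(m+1)n}\Big(\sum_{v\in\Z^m\setminus\{0\}}\|v\|_\infty^{-m-1}\Big)^{n-1}\leq C^n. \]
Finally, there are at most $Cn^m$ roots within distance $4n$ of $x$.
\end{proof}

Let $P_i$ denote the set of plaquettes of $P$ which have an edge in direction $i$. Note that $\sum_i|P_i|=2|P|$.

\begin{proof}[Proof of Proposition \ref{prop:weights}(a)]
Let $\sum'$ denote a sum over the configurations with support $P$, modulo gauge transformations equal to $1$ at a fixed vertex. Thus $\Phi(P)=\sum'\prod_{p\in P}\varphi(\sigma_p)$. Given any spanning tree of $\Lambda$, each class has one representative which is trivial on the tree.

Fix $i$. Among the $N+1$ slices of $\Lambda$ orthogonal to direction $i$, choose one containing at most $|P|/(N+1)$ plaquettes of $P$. Take the tree formed by all edges in direction $i$ together with a spanning tree of this slice. The latter is built recursively in the same way, from all edges in one direction and a tree in a lower dimensional slice. Three edges of a plaquette and the value $\sigma_p$ determine the fourth edge. So, sweeping away from the slice, a configuration which is trivial on the tree is determined by the values $\sigma_p$ for $p$ in the slice and $p\in P_i$. Hence
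\[ {\sum}'\prod_{p\in P_i}\varphi(\sigma_p)^{m/2}\leq|G|^{|P|/(N+1)}\kappa^{m|P_i|/2}. \]
Now $\prod_{p\in P}\varphi(\sigma_p)=\prod_{i=1}^m\big(\prod_{p\in P_i}\varphi(\sigma_p)^{m/2}\big)^{1/m}$. By H\"older's inequality, $\Phi(P)\leq|G|^{|P|/(N+1)}\kappa^{|P|}\leq(2\kappa)^{|P|}$.
\end{proof}

In the rest of this subsection, $P$ is interior, $n:=|P|$, and $\tau\in\mc T(P)$ is extended trivially to $\Z^m$. Given a direction $i$, write vertices as $(u,t)$, where $t$ is the $i$th coordinate and $u\in\Z^{m-1}$. For an edge $e$ of $\Z^{m-1}$, the plaquettes $e\times[t,t+1]$, $t\in\Z$, form the \emph{$i$-strip} over $e$.

Let $h(u,t)$ be the product of $\tau$ along $\{u\}\times\Z$ from $-\infty$ to $t$. Put $k_u:=h(u,+\infty)$ and $\tau^i:=h\tau$. Then $k_u=1$ for all but finitely many $u$, and $\tau^i$ is trivial on the edges in direction $i$. For $e=(u,v)$, let $\tau^i(e,t)$ be the value of $\tau^i$ on the copy of $e$ at height $t$. It equals $1$ for very negative $t$, and $k_uk_v^{-1}$ for large $t$. The product of $\tau^i$ around $e\times[t,t+1]$ is $\tau^i(e,t)\tau^i(e,t+1)^{-1}$.

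We use three elementary facts about $\Z^{m-1}$. It stays connected when at most $2m-3$ edges are removed. Each edge lies on $2m-4$ squares. Two distinct edges lie on at most one common square.

\begin{proof}[Proof of Proposition \ref{prop:weights}(b)]
Let $f$ be the least number of $i$-strips meeting $P$, over all directions $i$, and fix a direction attaining it. If $f\geq2m-2$, then $2|P|=\sum_j|P_j|\geq m(2m-2)$. So $|P|\geq m(m-1)\geq4m-6$.

Suppose that $f\leq2m-3$. Call $e$ heavy if its strip meets $P$. We have $k_u=k_v$ across all other edges, so $k\equiv1$. Thus $\tau^i$ is in the orbit of $\tau$, and its nontrivial edges all lie over heavy edges. In particular $f\geq1$. For each heavy $e$, the strip over $e$ contains at least two plaquettes of $P$, and $\tau^i(e,t)\neq1$ for some $t$. At least $2m-3-f$ of the squares at $e$ contain no other heavy edge, and their copies at such a height $t$ are in $P$. The plaquettes found for different $e$ are distinct, so
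\[ |P|\geq f(2m-1-f). \]
This is at least $4m-6$ when $2\leq f\leq2m-3$. If $f=1$ and $\tau^i$ has $j$ nontrivial edges, then $|P|\geq j(2m-4)+2$. So either $j=1$ and $P$ is a minimal vortex, or $|P|\geq4m-6$.

Now let $m=4$ and $|P|=10$. If $f\geq5$, then every $|P_j|\geq6$, so that $|P|\geq12$. The displayed bound excludes $f=3,4$. If $f=2$, equality in that bound has three consequences: the two heavy edges share a square, each is nontrivial at only one height, and no copy of the shared square is in $P$. So the two heights agree, and $\tau^i$ has the required form. If $f=1$, then $j=2$ and the strip contains exactly two plaquettes of $P$. So the two nontrivial edges are at consecutive heights and carry the same value.
\end{proof}

For (c) we need an approximate version of this argument. For a set $S$ of plaquettes, let $f_i(S)$ be the minimum of $2m-2$ and the number of $i$-strips meeting $S$. Call $S$ \emph{thick} if the following hold for every $i$ with $f_i(S)\leq2m-3$:
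\begin{enumerate}
\item[(T1)] $f_i(S)\geq1$, and each $i$-strip meeting $S$ contains at least two plaquettes of $S$;
\item[(T2)] $f_j(S)\geq2m-1-f_i(S)$ for some $j\neq i$.
\end{enumerate}

\begin{lemma}\label{lem:thick}
If $x(\tau):=\max_p|\tau_p|>0$, there is a thick set $S\subseteq P$ such that $|\tau_p|>(8n)^{-2m^2}x(\tau)$ for all $p\in S$.
\end{lemma}

\begin{proof}
For $l\geq1$, put $S_l:=\{p:|\tau_p|>(8n)^{-l}x(\tau)\}$. The numbers $f_i(S_l)$ are nondecreasing in $l$ and at most $2m-2$. So there is $l<2m^2$ such that $f_i(S_l)=f_i(S_{l+1})$ for all $i$. Put $S:=S_{l+1}$ and $y:=(8n)^{-l-1}x(\tau)$.

Suppose that $f:=f_i(S)\leq2m-3$. Call $e$ heavy if its strip meets $S$, and light otherwise. By the choice of $l$, each heavy strip contains a plaquette with $|\tau_p|>8ny$. If $e$ is light, then $|\tau^i(e,t)|\leq ny$ for all $t$. Joining $u$ to a distant vertex by a simple path of light edges shows that $|k_u|\leq ny$.

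If no edge were heavy, we would get $x(\tau)\leq4ny$, which is false. If the strip over $(u,v)$ contained exactly one plaquette of $S$, we would get $|k_uk_v^{-1}|>7ny$, which is also false. This proves (T1).

Let $e$ be heavy, and let $j$ be its direction. For some $t$ we have $|\tau^i(e,t)|>4ny$. At least $2m-3-f$ squares at $e$ have three light edges. Their copies at height $t$ have $|\tau_p|>4ny-3ny\geq y$, so they are in $S$. Together with two plaquettes of $S$ in the strip over $e$, this gives $2m-1-f$ plaquettes of $S$. They all have the same projection to the $j$th axis, so they lie in distinct $j$-strips. This proves (T2).
\end{proof}

The next proof uses H\"older's inequality in the manner of Finner \cite{Finner}.

\begin{lemma}\label{lem:holder}
Let $S\subseteq P$ be thick, and let $y\geq0$. The total weight of the orbits in $\mc T(P)$ with $|\tau_p|>y$ for all $p\in S$ is at most
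\[ \kappa^{n-(2m-2)}r(y),\qquad\text{where}\quad r(y):=\sum_{g:\,|g|>y}\varphi(g)^{2m-2}. \]
\end{lemma}

\begin{proof}
Call $E\subseteq P_i$ \emph{removable} if it consists of at most $2m-3$ plaquettes in distinct $i$-strips. For such $E$, the values $\tau^i_p$, $p\in P_i\setminus E$, determine the orbit of $\tau$. Indeed, they determine $\tau^i$ on every strip which misses $E$. Hence they determine $k_uk_v^{-1}$ on a connected spanning subgraph of $\Z^{m-1}$, and so they determine $k$. Each remaining strip is then determined from below and from above, up to its one exceptional plaquette. Finally, if two elements of $\mc T(P)$ have the same $\tau^i$, they differ by a gauge transformation which is $1$ far below and is constant outside $B(P)^\circ$. So they are in the same orbit.

Next we choose random removable sets $E_i\subseteq S\cap P_i$ such that the numbers $g_p:=\sum_i\p(p\in E_i)$ satisfy
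\beq\label{eq:gain} g_p\leq g_*:=\frac{3m-4}{2m-2},\qquad\sum_pg_p\geq3m-4. \eeq
Suppose first that $f_j(S)=2m-2$ for some $j$. Fix $2m-2$ plaquettes of $S$ in distinct $j$-strips, and form $E_j$ by omitting a uniformly random one. For $i\neq j$, fix two plaquettes of $S\cap P_i$, and let $E_i$ consist of a uniformly random one. Then $g_p\leq\frac{2m-3}{2m-2}+\frac12=g_*$, and $\sum_pg_p=(2m-3)+(m-1)$.

Suppose instead that all $f_i(S)\leq2m-3$. In each $i$-strip meeting $S$, fix two plaquettes of $S$, and put a uniformly random one in $E_i$. Then $g_p\leq1$. With $f:=\min_if_i(S)\geq1$, (T2) gives $\sum_pg_p=\sum_if_i(S)\geq(2m-1-f)+(m-1)f\geq3m-3$. So \eqref{eq:gain} holds in both cases.

Let $i$ be an independent uniformly random direction, and put $\mc D:=P_i\setminus E_i$. With $\theta_p:=g_p/g_*\in[0,1]$, we have
\[ \frac1{s_p}:=\p(p\in\mc D)=\frac{2-g_p}m=(1-\theta_p)\frac2m+\theta_p\frac1{2m-2}. \]
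Let $\varphi_p(g):=\varphi(g)1_{\{|g|>y\}}$ for $p\in S$, and $\varphi_p(g):=\varphi(g)1_{\{g\neq1\}}$ for $p\in P\setminus S$. Then
\[ \prod_{p\in P}\varphi_p(\tau_p)=\prod_{(i,E)}\Big(\prod_{p\in P_i\setminus E}\varphi_p(\tau^i_p)^{s_p}\Big)^{\p(E_i=E)/m}. \]
Sum over orbits and apply H\"older's inequality. By the first paragraph, the sum of the inner product over orbits is at most $\prod_{p\in P_i\setminus E}\|\varphi_p\|_{s_p}^{s_p}$, where the norms are taken with respect to counting measure on $G$. So the total weight is at most
\[ \prod_p\|\varphi_p\|_{s_p}\leq\prod_p\|\varphi_p\|_{m/2}^{1-\theta_p}\|\varphi_p\|_{2m-2}^{\theta_p}\leq\kappa^n\Big(\frac{r(y)^{1/(2m-2)}}\kappa\Big)^{\sum_p\theta_p}. \]
Here we used that $\theta_p=0$ outside $S$. The last base is at most $1$, and $\sum_p\theta_p\geq2m-2$ by \eqref{eq:gain}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:weights}(c)]
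Fix $i$. Summing along a strip gives $|\tau^i(e,t)|\leq nx(\tau)$, and summing along a straight line in $\Z^{m-1}$ gives $|k_u|\leq nx(\tau)$. Apply to $\tau$ the gauge transformation which equals $h$ in $B(P)^\circ$ and $1$ elsewhere. Every edge of the result carries $1$, some $k_u^{\pm1}$, or some $\tau^i(e,t)^{\pm1}$. So a minimizer satisfies $\max_e|\tau_e|\leq nx(\tau)$.

Put $A:=(8n)^{2m^2}$. By Lemmas \ref{lem:thick} and \ref{lem:holder}, and a union bound over the $2^n$ choices of $S$,
\[ \Phi(P)\,\p(x(\tau)>y)\leq2^n\kappa^{n-(2m-2)}r(y/A). \]
Multiply by $2y$ and integrate over $y>0$. Since $\int_0^\infty2y\,r(y)\,dy=a$, we get $\Phi(P)\E x(\tau)^2\leq2^nA^2a\kappa^{n-(2m-2)}$. Finally, $n^22^nA^2\leq C^n$.
\end{proof}

\section{Wilson loop expectations in terms of polymers}

\subsection{The expansion}

Fix a self avoiding loop $\gamma$ of length $\ell$, and suppose that $\kappa$ is small. Fix a total order $\prec$ on the polymers such that $K\prec K'$ implies $D(K)\leq D(K')$. Take independent samples $\tau_K$ of the polymers $K$ in their boxes. For interior $K$, we use the sample from Proposition \ref{prop:weights}(c). If $B(K)=\Lambda$, we let $\tau_K$ have the law $\mu_\Lambda(\,\cdot\mid\supp\sigma=K)$; such a polymer is the largest member of any compatible family containing it.

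For a compatible family $F$, define $\sigma(F)$ by starting from the trivial configuration and inserting the $\tau_K$, $K\in F$, in decreasing order. By \eqref{eq:free} and Lemma \ref{lem:glue}, this makes sense, and the class of $\sigma(F)$ has law $\nu_{\bigcup F}$. The law of $\sigma(F)$ is conjugation invariant, and $\sigma(F)$ is trivial outside the sets $B(K)^\circ$, $K\in F$. With $W(F):=\E w_\gamma(\sigma(F))$, Lemma \ref{lem:decomp} gives
\beq\label{eq:rep} \langle w_\gamma\rangle_\Lambda=\frac{\sum_F\Phi(F)W(F)}{\sum_F\Phi(F)}. \eeq
Sums over $F$ or $H$ will always be over finite compatible families.

The \emph{feet} of $K$ are the edges of $\gamma$ in $B(K)^\circ$. If $K$ has no feet, then $W(K)=1$. Let $Q(K)\subseteq\R^m$ be the box of points within distance $D(K)$ of $B(K)$. By Lemma \ref{lem:count},
\beq\label{eq:near} \text{at most $\ell b^n$ polymers of size $n$ have $Q(K)\cap\gamma\neq\varnothing$.} \eeq

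\begin{lemma}\label{lem:factor}
Let $F$ be a compatible family.

\textup{(a)} If $K\in F$ and $Q(K)\cap\gamma=\varnothing$, then $W(F)=W(F\setminus K)$.

\textup{(b)} If $F$ consists of interior polymers and $K=P(e)\in F$, then $W(F)=W(K)W(F\setminus K)$. Here $W(K)=1-a/r$ if $e\in\gamma$, and $W(K)=1$ otherwise.

\textup{(c)} Let $F=F_1\cup F_2$, where the boxes of $F_1$ are disjoint from those of $F_2$. Suppose that, after a cyclic shift, $\gamma=\gamma_1\gamma_2$, where $\gamma_1$ has no edge in a box of $F_2$ and $\gamma_2$ has no edge in a box of $F_1$. Then $W(F)=W(F_1)W(F_2)$.

\textup{(d)} If $d_\pi=1$, then $W(F)=\prod_{K\in F}W(K)$.
\end{lemma}

\begin{proof}
(a) Let $Y$ be the part of $\Lambda$ outside the interior of $Q(K)$. Just after the step at which $K$ is inserted, the constructions of $\sigma(F)$ and $\sigma(F\setminus K)$ agree on $Y$. Each later box $B$ has sides at most $D(K)$, while the sides of $Q(K)$ are longer. So $B\cap Y$ is a union of intersections of $B$ with coordinate half spaces, with at most one nonempty piece for each direction. These pieces meet pairwise, so $B\cap Y$ is connected or empty. By Lemma \ref{lem:local} and induction, the classes of $\sigma(F)|_Y$ and $\sigma(F\setminus K)|_Y$ have the same law. Since $\gamma\subseteq Y$, the claim follows.

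(b) We have $D(K)=2$, the least possible value for an interior polymer. By \eqref{eq:free} and Lemma \ref{lem:glue}, we may insert $K$ last. This multiplies the value on $e$ by an independent element of $G\setminus\{1\}$, with law proportional to $\varphi^{2m-2}$. The loop uses $e$ at most once, so \eqref{eq:schur} gives the claim.

(c) The insertions for $F_1$ and $F_2$ do not affect each other. Thus $\sigma(F)_\gamma=\sigma(F_1)_{\gamma_1}\sigma(F_2)_{\gamma_2}$, with independent factors. Now apply \eqref{eq:schur}.

(d) In this case $\pi$ is a homomorphism to an Abelian group, so $w_\gamma(\sigma*\tau)=w_\gamma(\sigma)w_\gamma(\tau)$.
\end{proof}

To measure the failure of $W$ to factor, define
\[ U(H):=\sum_{H'\subseteq H}W(H')\prod_{K\in H\setminus H'}(-W(K)). \]
Then $U(\varnothing)=1$, $U(K)=0$, $|U(H)|\leq2^{|H|}$, and
\beq\label{eq:mobius} W(F)=\sum_{H\subseteq F}U(H)\prod_{K\in F\setminus H}W(K). \eeq
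If some $K\in H$ satisfies $W(H'\cup K)=W(K)W(H')$ for all $H'\subseteq H\setminus K$, then $U(H)=0$. Call a polymer \emph{active} if it is not a minimal vortex and $Q(K)$ meets $\gamma$. By Lemma \ref{lem:factor}, a family $H$ of interior polymers has $U(H)=0$ unless all its members are active.

Put $z_s(K):=\Phi(K)(1+s(W(K)-1))$ and $\mc R_s:=\mc R_{z_s}$. For $s\in[0,1]$ we have $|z_s|\leq\Phi$, so Corollary \ref{cor:conv} applies. Substituting \eqref{eq:mobius} into \eqref{eq:rep} gives
\beq\label{eq:expansion} \langle w_\gamma\rangle_\Lambda=e^{\Theta}\sum_HU(H)\Phi(H)\mc R_1(H), \eeq
where
\beq\label{eq:Theta} \Theta:=\log\frac{\Xi(z_1)}{\Xi(z_0)}=\int_0^1\sum_K\Phi(K)(W(K)-1)\mc R_s(K)\,ds. \eeq
The following three propositions are proved in Section \ref{sec:proofs4}.

\begin{prop}\label{prop:limit}
As $\Lambda\uparrow\Z^m$, the quantities $\mc R_s(H)$, $s\in[0,1]$, $\Theta$ and $\langle w_\gamma\rangle_\Lambda$ converge, uniformly over all $\beta$ for which $\kappa$ is small. The limits do not change if the polymers which are not interior are deleted. They satisfy \eqref{eq:expansion} and \eqref{eq:Theta}, with sums over the polymers of $\Z^m$, and
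\beq\label{eq:Rbound} |\log\mc R_s(H)|\leq C\kappa^{2m-2}\|H\|\leq\|H\|. \eeq
\end{prop}

\begin{prop}\label{prop:Theta}
In infinite volume,
\begin{gather}
\Big|\Theta-\sum_K\Phi(K)\mc R_0(K)(W(K)-1)\Big|\leq C\kappa^{2m-2}\ell a,\label{eq:Theta1}\\
|\Theta+\ell a|\leq C\kappa^{2m-4}\ell a.\label{eq:Theta2}
\end{gather}
\end{prop}

\begin{prop}\label{prop:remainder}
In infinite volume,
\[ \sum_{H\neq\varnothing}|U(H)|\Phi(H)e^{\|H\|}\leq\exp(C\kappa^{2m-4}\ell a)-1. \]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:relative}]
The three propositions give $e^{\ell a}\langle w_\gamma\rangle=e^{\xi_1}(1+\xi_2)$, where $|\xi_1|\leq\eta$, $|\xi_2|\leq e^\eta-1$ and $\eta=C\kappa^{2m-4}\ell a$. Hence $|e^{\ell a}\langle w_\gamma\rangle-1|\leq e^{2\eta}-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The error is always at most $2d$. So we may assume that $\kappa\leq\kappa_0$ and $\varepsilon:=C\kappa^{2m-4}\leq1/2$, with the constants of Theorem \ref{thm:relative}. That theorem gives
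\[ |\langle w_\gamma\rangle-e^{-\ell a}|\leq e^{-\ell a}(e^{\varepsilon\ell a}-1)\leq\varepsilon\ell a\,e^{-\ell a/2}\leq\varepsilon. \]
On an irreducible component $\pi$ of $\rho$, the matrix $A_\beta$ acts as the scalar $1-a/r$, by \eqref{eq:schur}. Multiply by $d_\pi$ and sum over the components.
\end{proof}

\subsection{Proofs}\label{sec:proofs4}

\begin{proof}[Proof of Proposition \ref{prop:limit}]
Fix $H$, and consider the series in \eqref{eq:ratio}. By Corollary \ref{cor:conv}, the sets $X$ with $\|X\|>n$ contribute at most $e^{-n}\|H\|$. A connected $X\nsim H$ with $\|X\|\leq n$ lies within distance $Cn$ of $H$, because incompatible polymers have intersecting boxes. For large $\Lambda$, such an $X$ consists of interior polymers, and $\psi_{z_s}(X)$ does not depend on $\Lambda$. So $\mc R_s(H)$ converges, and the limit is the same for the system of interior polymers. The second part of Corollary \ref{cor:conv} then gives \eqref{eq:Rbound}.

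By Lemma \ref{lem:factor}(a), only polymers with $Q(K)\cap\gamma\neq\varnothing$ contribute to the sums in \eqref{eq:expansion} and \eqref{eq:Theta}. By \eqref{eq:near} and Proposition \ref{prop:weights}(a), the sum of $2\Phi(K)e^{2|K|}$ over these polymers is at most $\ell$. Since $|\mc R_s(H)|\leq e^{\|H\|}$, the terms of size greater than $n$ contribute at most $e^{\ell-n}$ to either sum. The other terms involve a fixed finite collection of polymers, which are interior for large $\Lambda$. None of these bounds depends on $\beta$.
\end{proof}

From now on, all polymers are interior. We need an operator form of the Cauchy--Schwarz inequality.

\begin{lemma}\label{lem:CS}
Let $\omega_1,\dots,\omega_k$ be independent random variables with finite ranges. Let $Y$ be a product of square matrices, each of which is constant or is a function of one $\omega_j$. Suppose that for each $j$ there is a factor $A_j(\omega_j)$ and a later factor $A_j'(\omega_j)$, such that no factor before $A_j$ or after $A_j'$ depends on $\omega_j$. Suppose that all other factors are unitary. Then
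\[ \|\E Y\|_{op}\leq\prod_{j=1}^k\|\E A_jA_j^*\|_{op}^{1/2}\,\|\E(A_j')^*A_j'\|_{op}^{1/2}. \]
\end{lemma}

\begin{proof}
Regard the factors as multiplication operators on the Hilbert space of square integrable vector valued functions of $(\omega_1,\dots,\omega_k)$. Let $\Pi_j$ be the orthogonal projection which averages over $\omega_j$, and put $\Pi:=\Pi_1\cdots\Pi_k$. Then $\|\E Y\|_{op}=\|\Pi Y\Pi\|$. The projection $\Pi_j$ commutes with the other projections, and with every factor that does not depend on $\omega_j$. So $\Pi Y\Pi$ is unchanged if we replace each $A_j$ by $\Pi_jA_j$ and each $A_j'$ by $A_j'\Pi_j$. Finally,
\[ \|\Pi_jA_j\|^2=\|\Pi_jA_jA_j^*\Pi_j\|=\|\E A_jA_j^*\|_{op}, \]
and similarly $\|A_j'\Pi_j\|^2=\|\E(A_j')^*A_j'\|_{op}$.
\end{proof}

Let $q(K)$ be the number of feet of $K$, so that $q(K)\leq C|K|^m$. For a directed edge $e$, define
\[ \delta(K):=2q(K)^2\,\E\max_{e'}|(\tau_K)_{e'}|^2,\qquad\theta(K,e):=\E\Im\chi_\pi((\tau_K)_e)/d_\pi. \]
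Proposition \ref{prop:weights}(c) gives
\beq\label{eq:delta} \Phi(K)\delta(K)\leq C^{|K|}a\,\kappa^{|K|-(2m-2)}. \eeq
Now $\delta(K)=0$ unless $K$ has a foot, and polymers other than minimal vortices have size at least $4m-6$. So by \eqref{eq:near},
\beq\label{eq:deltasum} \sum_{K\text{ not minimal}}\Phi(K)\delta(K)e^{2|K|}\leq C\kappa^{2m-4}\ell a. \eeq

Call $K\in H$ a \emph{root} of $H$ if $B(K)^\circ\cap B(K')^\circ=\varnothing$ for all $K'\in H$ with $K'\prec K$. The smallest member of $H$ is always a root.

\begin{lemma}\label{lem:roots}
For every polymer $K$,
\beq\label{eq:single} |W(K)-1|^2\leq\delta(K),\qquad\Big|W(K)-1-\mathrm i\sum_{e\in\gamma}\theta(K,e)\Big|\leq\delta(K). \eeq
For every compatible family $H$,
\beq\label{eq:roots} |U(H)|\leq2^{|H|}\prod_{K\text{ a root of }H}\delta(K). \eeq
\end{lemma}

\begin{proof}
For a given $K$, write $\tau=\tau_K$, $q=q(K)$ and $\eta^2=\E\max_e|\tau_e|^2$. Then $|W(K)-1|\leq\sqrt2\,\E|\tau_\gamma|\leq\sqrt2q\eta$, which is the first inequality.

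Let $e_1,\dots,e_q$ be the feet of $K$, in the order and orientation in which $\gamma$ traverses them. Suppose that $\sigma$ is flat on $B(K)$. Inserting $\tau$ into $\sigma$ multiplies $\pi(\sigma_{e_j})$ on the left by $X_j:=\pi(h_x^{-1}\tau_{e_j}h_x)$, where $x$ is the initial vertex of $e_j$. The resulting value of $w_\gamma$ is a linear function of $X_1\otimes\cdots\otimes X_q$.

Put $A_j:=X_j-I$, and expand the tensor product according to the first and last place where $A$ is chosen. This gives the identity, plus $q$ terms with a single $A_j$, plus $\binom q2$ \emph{two-ended} terms
\[ I\otimes\cdots\otimes I\otimes A_j\otimes X_{j+1}\otimes\cdots\otimes X_{j'-1}\otimes A_{j'}\otimes I\otimes\cdots\otimes I. \]
By \eqref{eq:schur}, the mean of $A_j$ is the scalar $-\E|\tau_{e_j}|^2+\mathrm i\theta(K,e_j)$, which does not depend on $\sigma$. Let $\mc L(K)$ be the sum of these $q$ scalars. Also by \eqref{eq:schur}, $\E A_jA_j^*=\E A_j^*A_j$ has norm at most $2\eta^2$. Take $\sigma$ trivial and apply Lemma \ref{lem:CS} to each two-ended term. We get
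\beq\label{eq:lin} |W(K)-1-\mc L(K)|\leq q(q-1)\eta^2. \eeq
Since $|\Re\mc L(K)|\leq q\eta^2$, this proves \eqref{eq:single}.

Let $H_0$ be the set of roots of $H$. The box of a root contains no plaquette of any other member of $H$. For smaller members this follows from the definition, and for larger members from \eqref{eq:free}. The sets $B(K)^\circ$, $K\in H_0$, are pairwise disjoint, so an insertion at one root does not change the configuration on the box of another. Let $H_1\subseteq H\setminus H_0$ and $H_2\subseteq H_0$. By Lemma \ref{lem:glue}, we may compute $W(H_1\cup H_2)$ by inserting the $\tau_K$, $K\in H_2$, into $\sigma(H_1)$, all at once.

Fix $H_1$ and condition on $\sigma(H_1)$. In the definition of $U(H)$, carry out the sum over $H_2$. The result is the normalized trace of the product along $\gamma$, evaluated multilinearly on
\[ \E[X_1\otimes\cdots\otimes X_q]-W(K)\,I\otimes\cdots\otimes I \]
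at the feet of each root $K$. By \eqref{eq:lin}, this tensor is a multiple of the identity of modulus at most $q(q-1)\eta^2$, plus the means of the $\binom q2$ two-ended terms. Choose one of these terms at each root. The samples at different roots are independent, and all remaining factors along $\gamma$ are unitary. So Lemma \ref{lem:CS} applies, and each two-ended term contributes a factor of at most $2\eta^2$. Summing over the choices gives the bound $\prod_{K\in H_0}\delta(K)$. There are at most $2^{|H|}$ choices of $H_1$, each with a coefficient of modulus at most $1$. This proves \eqref{eq:roots}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:remainder}]
Put $y(K):=2\Phi(K)e^{|K|}$. Write $K\to K'$ if $K\prec K'$ and $B(K)^\circ\cap B(K')^\circ\neq\varnothing$. In that case, $K'$ is within distance $2D(K')\leq4|K'|$ of any fixed plaquette of $K$. So there are at most $b^n$ such $K'$ of size $n$, and the hypothesis of Lemma \ref{lem:tree} holds for small $\kappa$.

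To each member $K'$ of $H$ which is not a root, assign a parent $K\in H$ with $K\to K'$. This splits $H$ into trees, one for each root. Recall that $U(H)=0$ if $H$ contains a minimal vortex. By \eqref{eq:roots} and Lemma \ref{lem:tree},
\[ \sum_H|U(H)|\Phi(H)e^{\|H\|}\leq\prod_{K\text{ not minimal}}\big(1+\delta(K)y(K)e^{|K|}\big). \]
Now apply \eqref{eq:deltasum}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Theta}]
Put $s_0:=2(\kappa^{2m-2}/a)^{1/2}$, so that $s_0>1$. By \eqref{eq:single}, \eqref{eq:delta} and Proposition \ref{prop:weights}(a),
\beq\label{eq:s0} \Phi(K)|W(K)-1|\leq\big(\Phi(K)\cdot\Phi(K)\delta(K)\big)^{1/2}\leq(C\kappa)^{|K|}/s_0. \eeq
So $|z_s(K)|\leq(C\kappa)^{|K|}$ for all complex $s$ with $|s|\leq s_0$. Consider the system of interior polymers of a finite cube. By Corollary \ref{cor:conv} and \eqref{eq:ratio}, $\mc R_s(K)$ is analytic in this disc, with $|\mc R_s(K)-1|\leq C\kappa^{2m-2}e^{|K|}$. By the Schwarz lemma,
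\[ |\mc R_s(K)-\mc R_0(K)|\leq C\kappa^{2m-2}e^{|K|}/s_0\qquad\text{for }s\in[0,1]. \]
This bound passes to infinite volume. Insert it and \eqref{eq:s0} into \eqref{eq:Theta}, and use \eqref{eq:near}. The left side of \eqref{eq:Theta1} is then at most
\[ \frac{C\kappa^{2m-2}}{s_0^2}\,\ell\sum_{n\geq2m-2}(C\kappa)^n\leq C\kappa^{2m-2}\ell a. \]

It remains to evaluate the sum in \eqref{eq:Theta1}. By Lemma \ref{lem:factor}(b) and \eqref{eq:Rbound}, the minimal vortices contribute $-\ell a(1+O(\kappa^{2m-2}))$. We have $0\leq\mc R_0\leq1$, so by \eqref{eq:single} and \eqref{eq:deltasum} the other polymers contribute
\[ \mathrm i\sum_{e\in\gamma}\ \sum_{K\text{ not minimal}}\Phi(K)\mc R_0(K)\theta(K,e)+O(\kappa^{2m-4}\ell a). \]
The inner sum converges absolutely. Consider the reflection of $\Z^m$ which exchanges the endpoints of $e$. It permutes the polymers, and it preserves $\Phi$ and the infinite volume function $\mc R_0$. It also maps the law of $\tau_K$ to the law of the sample of the reflected polymer. Since it reverses $e$ and $\chi_\pi(g^{-1})=\overline{\chi_\pi(g)}$, it changes the sign of $\theta(\cdot,e)$. So the inner sum vanishes, and \eqref{eq:Theta2} follows.
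\end{proof}

\section{The perimeter law}

In this section we work with the interior polymers of a large finite cube, as Proposition \ref{prop:limit} allows. Constants may now also depend on $L$.

\subsection{Regular loops}

Let $\gamma$ be $L$-regular. For each active $K$, choose a vertex $x_j$ of $\gamma$ in $Q(K)$. The \emph{shadow} of $K$ is the closed interval with center $t(j)$ and radius $6L|K|$. The sides of $Q(K)$ are at most $3D(K)\leq6|K|$. So regularity gives the first two of the following properties, and the third is clear.
\begin{enumerate}
\item[(S1)] If $x_k\in Q(K)$, then $t(k)$ is in the shadow of $K$.
\item[(S2)] Active polymers with intersecting boxes have intersecting shadows.
\item[(S3)] For any $c$, the edges of $\gamma$ with $t\leq c$ at both endpoints are cyclically consecutive.
\end{enumerate}

Let $H$ be a compatible family of active polymers. Let $M_1,\dots,M_k$ be its components under intersection of shadows, listed from left to right. Take $c$ to be the right endpoint of the shadows of $M_1$, and let $\gamma_1$ be the path given by (S3). Then Lemma \ref{lem:factor}(c) separates $M_1$ from the rest of $H$, and it does the same in any subfamily. By induction, $W(H')=\prod_jW(H'\cap M_j)$ for all $H'\subseteq H$. Hence
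\beq\label{eq:Ufactor} U(H)=\prod_{j=1}^kU(M_j). \eeq

We now define a second polymer model, whose elements we call blocks. It depends on a complex parameter $\zeta$. A \emph{plain} block is a single polymer $K$, with activity $\zeta^{|K|}\Phi(K)W(K)$. A \emph{marked} block is a nonempty compatible family $M$ of active polymers which is connected under intersection of shadows. Its activity is $\zeta^{\|M\|}\Phi(M)U(M)$. Two blocks are incompatible if they contain incompatible polymers, or if both are marked and they contain polymers with intersecting shadows. By \eqref{eq:mobius} and \eqref{eq:Ufactor}, the partition function of the blocks is
\beq\label{eq:blocks} \sum_F\zeta^{\|F\|}\Phi(F)W(F). \eeq

\begin{lemma}\label{lem:blocks}
There is $\kappa_*>0$, depending only on $m$ and $L$, such that the following holds if $|\zeta|\kappa\leq\kappa_*$. Put $y(K):=2|\zeta|^{|K|}\Phi(K)e^{|K|}$. Then
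\beq\label{eq:marked} \sum_{M\ni K}\ \prod_{K'\in M}y(K')\leq y(K)e^{|K|}, \eeq
where the sum is over marked blocks. Moreover, any activities which are bounded by $\prod_{K\in X}2|\zeta|^{|K|}\Phi(K)$ on each block $X$ satisfy \eqref{eq:KP}, with $\alpha_1(X)=\|X\|$ and $\alpha_2=0$.
\end{lemma}

\begin{proof}
Write $K\to K'$ if $K\nsim K'$, or if both are active and their shadows intersect. Let $|K'|=n$. In the second case, the vertex chosen for $K'$ has at most $2(12L(|K|+n)+1)\leq50L|K|n$ possible indices. By Lemma \ref{lem:count}, there are therefore at most $|K|(51Lb)^n$ polymers $K'$ of size $n$ with $K\to K'$. For small $\kappa_*$ we get $\sum_{K':K\to K'}2y(K')e^{|K'|}\leq|K|$, and Lemma \ref{lem:tree} gives \eqref{eq:marked}.

A block which is incompatible with $X$ contains some $K'$ with $K\to K'$ and $K\in X$. The blocks containing $K'$, plain or marked, contribute at most $2y(K')e^{|K'|}$ to the sum in \eqref{eq:KP}. So that sum is at most $\|X\|$.
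\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:perimeter}(a)]
Take $\zeta=1$, and multiply the activities of the marked blocks by $s\in[0,1]$. At $s=0$ the partition function is $\Xi(z_1)$, and at $s=1$ it is the numerator in \eqref{eq:rep}. By Lemma \ref{lem:blocks} and \eqref{eq:ratio}, the derivative of its logarithm in $s$ has modulus at most $\sum_M|U(M)|\Phi(M)e^{\|M\|}$. Apply \eqref{eq:roots}, using at the smallest member of $M$ the factor $\delta$, and at the other members only the factor $2$. (The proof of \eqref{eq:roots} applies with $H_0$ replaced by any set of roots.) Together with \eqref{eq:marked} and \eqref{eq:deltasum}, this gives
\[ \sum_M|U(M)|\Phi(M)e^{\|M\|}\leq\sum_{K\text{ active}}\delta(K)y(K)e^{|K|}\leq C\kappa^{2m-4}\ell a. \]
So the ratio \eqref{eq:rep} equals $\exp(\Theta+O(\kappa^{2m-4}\ell a))$. Let $\Lambda\uparrow\Z^m$ and use \eqref{eq:Theta2}.

If $d_\pi=1$, then $U(H)=0$ for all nonempty $H$, by Lemma \ref{lem:factor}(d). So $\langle w_\gamma\rangle=e^\Theta$ for every self avoiding loop.
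\end{proof}

\subsection{Rectangles}

\begin{proof}[Proof of Theorem \ref{thm:perimeter}(b)]
Let $\gamma$ be the boundary of $[0,R]\times[0,T]$ in the first two coordinates. Take $L=2$, put $\varrho:=\kappa/\kappa_*$, and suppose that $\varrho\leq1/2$. It suffices to prove the estimates with this $\varrho$, since they persist when $\varrho$ is increased. For $|\zeta|\leq1/\varrho$, define
\[ \Psi(\zeta):=\log\frac{\sum_F\zeta^{\|F\|}\Phi(F)W(F)}{\sum_F\zeta^{\|F\|}\Phi(F)}=\sum_{n\geq1}\Psi_n\zeta^n. \]
The denominator is the partition function of the blocks when $W$ is replaced by $1$, in which case all marked activities vanish. Interpolate linearly between the two sets of activities. They differ only on blocks containing a polymer with $Q(K)\cap\gamma\neq\varnothing$. So Lemma \ref{lem:blocks}, \eqref{eq:ratio} and \eqref{eq:near} show that $\Psi$ is analytic, with $|\Psi|\leq C\ell$. By Cauchy's estimate,
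\beq\label{eq:cauchy} |\Psi_n|\leq C(R+T)\varrho^n. \eeq

To study a single coefficient we only need formal power series, so we may use different shadows. Let $t(j)$ now be the second coordinate of $x_j$, and let the shadow of $K$ be the projection of $Q(K)$ to the second axis. Properties (S1)--(S3) still hold, and therefore so does \eqref{eq:blocks}. By the Mayer formula, $\Psi_n$ is a sum over connected tuples of the new blocks with total size $n$. The terms cancel between numerator and denominator unless some polymer in the tuple has $Q(K)\cap\gamma\neq\varnothing$. In the remaining tuples, each polymer is linked to one of this kind by a chain of incompatible polymers, so it is within distance $Cn$ of $\gamma$.

It follows that $\Psi_n=\Psi_n(R,T)$ does not depend on $\Lambda$ once $\Lambda$ is large. By \eqref{eq:cauchy},
\[ \langle w_\gamma\rangle=\exp\sum_{n\geq1}\Psi_n(R,T). \]
The coefficients are invariant under lattice symmetries applied to $\gamma$. A rotation shows that $\Psi_n(R,T)=\Psi_n(T,R)$. A reflection reverses $\gamma$, and so conjugates $w_\gamma$, which shows that $\Psi_n$ is real. In particular $\langle w_\gamma\rangle>0$.

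We claim that $\Psi_n(R,T)$ is an affine function of $T$ for $T\geq7n$. For a connected tuple, the projections of the boxes $Q(K)$ to the second axis cover an interval $J$ of length $|J|\leq6n$, with integer endpoints. The term of this tuple depends only on the part of $\gamma$ lying over $J$. The tuples with $0\in J$ give a total which does not depend on $T$. After a translation, the same is true of those with $T\in J$. No tuple is of both kinds. The terms with $J\subseteq(0,T)$ are invariant under translation along the second axis, and each occurs $T-1-|J|$ times. All other terms vanish. This proves the claim.

Write $\Psi_n(R,T)=c_n(R)-V_n(R)T$ for $T\geq7n$. Letting $T\to\infty$ in \eqref{eq:cauchy} gives $|V_n(R)|\leq C\varrho^n$. Taking $T=7n$ then gives $|c_n(R)|\leq C(R+n)\varrho^n$. Put $V(R):=\sum_nV_n(R)$ and $c(R):=\sum_nc_n(R)$. Only the terms with $n>T/7$ contribute to $\log\langle w_\gamma\rangle+V(R)T-c(R)$, and this gives the first estimate.

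For $R,T\geq7n$, the function $\Psi_n$ is symmetric and affine in each variable. By \eqref{eq:cauchy} it has no $RT$ term. So $\Psi_n=c_n-2v_n(R+T)$ in this range, where $|v_n|\leq C\varrho^n$ and $|c_n|\leq Cn\varrho^n$. With $v:=\sum_nv_n$ and $c:=\sum_nc_n$, the second estimate follows in the same way. Since $V_n(R)=2v_n$ for $R\geq7n$, we also get the bound on $V(R)-2v$. Finally, let $R=T\to\infty$ and compare with part (a) to bound $v-a$.
\end{proof}

\section{Sharpness}

Throughout this section $m=4$. For parts (a) and (c) of Theorem \ref{thm:sharp}, the group is fixed, $\rho=\pi$ is faithful, and $\beta\to\infty$. Implicit constants may depend on $G$ and $\rho$. Put $\epsilon:=e^{-\beta\Delta_G}$, and let $G_0$ be the set of $g\neq1$ attaining the minimum in $\Delta_G$. Define
\[ \lambda:=\frac1{|G_0|}\sum_{g\in G_0}\frac{\chi(g)}d=1-\frac{\Delta_G}d,\qquad r':=\sum_{g\neq1}\varphi(g)^{10}. \]
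Then $\kappa=O(\epsilon)$, $a\sim(1-\lambda)|G_0|\epsilon^6$ and $r'\sim|G_0|\epsilon^{10}$.

By Proposition \ref{prop:weights}(b), the polymers of size $10$ correspond to the pairs of edges on a common plaquette. (The two edges are recovered as those which lie on five plaquettes of the polymer.) Each edge belongs to $18$ pairs. The orbits for a given pair are parametrized by the value $g\neq1$ on one of its edges, and the other edge carries $g^{\pm1}$. So $\Phi(K)=r'$, and we may use as a sample the two edge configuration in which $g$ has law proportional to $\varphi^{10}$. If exactly one of the two edges is in $\gamma$, then $W(K)=\lambda+o(1)$. By \eqref{eq:Theta1}, \eqref{eq:Rbound} and \eqref{eq:near},
\beq\label{eq:second} \Theta=-\ell a+r'\sum_{|K|=10}(W(K)-1)+O(\ell\epsilon^{11}). \eeq
Also, the families with $k$ members contribute at most $O(\ell\epsilon^{10})^k/k!$ to the sum in \eqref{eq:expansion}.

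\begin{proof}[Proof of Theorem \ref{thm:sharp}(a)]
For a large square, $18\ell+O(1)$ pairs have exactly one edge in $\gamma$, and $O(1)$ pairs have both. Since $\ell a\to1$, we have $(1-\lambda)\ell r'\sim\epsilon^4$. So \eqref{eq:second} gives $\Theta=-\ell a-(18+o(1))\epsilon^4$. Since $U$ vanishes on single polymers, the sum in \eqref{eq:expansion} is $1+O(\epsilon^8)$. The result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(b)]
Here $\varphi(g)=e^{-\beta\Delta_G}$ for all $g\neq1$, and $W_{\partial p}=d\,1_{\{\sigma_p=1\}}$. Let $Y(\beta):=\sum_P\Phi(P)$, and define $\beta_c$ by $\beta_c\Delta_G=\frac12\log|G|$. At $\beta_c$ we have $\kappa\leq1$, so Proposition \ref{prop:weights}(a) gives $Y(\beta_c)\leq3^{|\Lambda_2|}$. As $N\to\infty$, we have $|\Lambda_1|-|\Lambda_0|+1\sim\frac12|\Lambda_2|$, and thus
\[ Y(\beta)\geq|G|^{|\Lambda_1|-|\Lambda_0|+1}e^{-\beta\Delta_G|\Lambda_2|}=e^{(x+o(1))|\Lambda_2|}. \]
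By Jensen's inequality,
\[ Y(\beta_c)/Y(\beta)=\langle e^{-x|\supp\sigma|}\rangle_{\Lambda,\beta}\geq\exp(-x\langle|\supp\sigma|\rangle_{\Lambda,\beta}). \]
So the average over $p$ of $\mu_{\Lambda,\beta}(\sigma_p=1)$ is at most $(\log3)/x+o(1)$. All but a vanishing fraction of the plaquettes are at distance at least $\sqrt N$ from the boundary, so one of these satisfies the same bound. Move it to a fixed position by a lattice symmetry, and pass to a subsequence. This gives the first inequality. The second holds because $r\leq e^{6x}|G|^{-2}$ and $1-\lambda_i\leq2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(c)]
Let $\mathbf e_1,\dots,\mathbf e_4$ be the coordinate vectors. Let $y_0,\dots,y_{n-1}$ be the vertices, in cyclic order, of a square of perimeter $n$ in the first two coordinates, with $y_0$ a corner. Let $\gamma$ be the loop which visits
\begin{gather*}
y_0,\ \dots,\ y_{n-1},\ \ y_{n-1}+\mathbf e_4,\ \ y_0+\mathbf e_4,\ \ y_0+\mathbf e_3+\mathbf e_4,\\
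y_0+\mathbf e_3,\ \dots,\ y_{n-1}+\mathbf e_3,\ \ y_{n-1}+\mathbf e_3-\mathbf e_4,\ \ y_0+\mathbf e_3-\mathbf e_4,\ \ y_0-\mathbf e_4,
\end{gather*}
and returns to $y_0$. It has no repeated vertex, and $\ell=2n+6$. Choose $n=n(\beta)$ so that $nr'\to1$. We compute the limit of $e^{\ell a}\langle w_\gamma\rangle$.

Away from the corners, a pair with both edges in $\gamma$ consists of an edge $e$ of the square and its translate $e+\mathbf e_3$. Call such a pair a \emph{rung}. There are $n+O(1)$ rungs, and $34n+O(1)$ pairs with exactly one edge in $\gamma$. A rung inserts the same element on both windings of $\gamma$. Let $\mathsf S$ be the operator on $\C^d\otimes\C^d$ which exchanges the factors, and put
\[ \mathsf M_\beta:=\frac1{r'}\sum_{g\neq1}\varphi(g)^{10}\,\pi(g)\otimes\pi(g)\ \longrightarrow\ \mathsf M:=\frac1{|G_0|}\sum_{g\in G_0}\pi(g)\otimes\pi(g). \]
We have $\Tr(XX')=\Tr(\mathsf S(X\otimes X'))$. So a family $H$ of $k$ rungs with disjoint boxes has
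\beq\label{eq:rungs} W(H)=d^{-1}\E\Tr\big(\pi(g_1\cdots g_k)^2\big)=d^{-1}\Tr(\mathsf S\mathsf M_\beta^k), \eeq
where the $g_j$ are the independent values on the rungs. Put $\lambda':=d^{-1}\Tr(\mathsf S\mathsf M)$. By \eqref{eq:second},
\[ \Theta+\ell a\to34(\lambda-1)+\lambda'-1. \]

Now consider the sum in \eqref{eq:expansion}. Since $\ell\epsilon^{10}$ is bounded, dominated convergence lets us treat each value of $k=|H|$ separately. Families containing a polymer of size greater than $10$ contribute $O(\epsilon)$. Among the others, those with two members within distance $20$ of each other, or with a member within distance $20$ of a corner, contribute $O(1/n)$. For the remaining families, $\mc R_1(H)\to1$ uniformly, and the boxes are disjoint. A member with at most one of its two edges in $\gamma$ factors out of $W$ by \eqref{eq:schur}, which forces $U(H)=0$. This leaves $(1+o(1))n^k/k!$ families of rungs. For these, \eqref{eq:rungs} and the binomial theorem give $U(H)\to d^{-1}\Tr(\mathsf S(\mathsf M-\lambda')^k)$. Summing over $k$, we obtain
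\[ e^{\ell a}\langle w_\gamma\rangle\to e^{-34(1-\lambda)}\,d^{-1}\Tr\big(\mathsf Se^{\mathsf M-I}\big). \]

For the quaternion group, $d=2$, the set $G_0$ consists of the six elements of order $4$, and $\lambda=0$. These elements are represented by $\pm\mathrm i$ times the three Pauli matrices, so $\mathsf M=(I-2\mathsf S)/3$. Thus $\mathsf M=-1/3$ on the three dimensional symmetric subspace, and $\mathsf M=1$ on the antisymmetric line. The limit is
\[ \tfrac12e^{-34}\big(3e^{-4/3}-1\big)<0. \]
This proves the first claim. For a fixed loop, $\langle W_\gamma\rangle_{\beta'}$ is real, and it is continuous in $\beta'\geq\beta$ by the uniform convergence in Proposition \ref{prop:limit}. By Theorem \ref{thm:main}, it tends to $2$ as $\beta'\to\infty$. So it vanishes at some $\beta'>\beta$.
\end{proof}

\appendix

\section{}

\begin{proof}[Proof of Lemma \ref{lem:top}]
The box $B$ is convex. The set $\partial B$ is the union of those facets of $B$ which are not contained in the boundary of $\Lambda$. If these are all the facets, then $\partial B$ is a sphere of dimension $m-1\geq2$. Otherwise, some facet of $B$ lies in the boundary of $\Lambda$, say the lower facet in direction $i$. The upper facet does not, because $B$ is proper. Sliding upward in direction $i$ is then a deformation retraction of $\partial B$ onto the upper facet. In both cases $\partial B$ is simply connected.

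Every component of $\Lambda\setminus B^\circ$ meets $\partial B$, so $\Lambda\setminus B^\circ$ is connected. By van Kampen's theorem, the trivial group $\pi_1(\Lambda)$ is the free product of $\pi_1(B)$ and $\pi_1(\Lambda\setminus B^\circ)$. Hence the last group is trivial.
\end{proof}

\section*{Index of notation}

\begin{center}
\begin{tabular}{lll}
Notation & Section & Description\\
\hline
$\varphi$, $r$, $\kappa$ & 1.2 & Plaquette weight, minimal vortex weight, small parameter\\
$w_\gamma$, $a$ & 1.2 & Normalized Wilson loop, first order decay rate\\
$|g|$ & 2 & Length of $g$ in the representation $\pi$\\
$\Xi$, $\mc R$ & 2.2 & Polymer partition function, ratio of partition functions\\
$\Phi(P)$ & 3 & Total weight of the support $P$\\
$\sigma*\tau$ & 3.1 & Insertion of $\tau$ into $\sigma$\\
$B(K)$, $D(K)$ & 3.2 & Box of $K$, its longest side\\
$\|F\|$ & 3.2 & Number of plaquettes in the family $F$\\
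$Q(K)$ & 4.1 & Enlarged box of $K$\\
$W(F)$, $U(F)$ & 4.1 & Conditional Wilson loop expectation, its failure to factor\\
$\Theta$ & 4.1 & Logarithm of the factored approximation\\
$\delta(K)$ & 4.2 & Second order effect of $K$ on the loop
\end{tabular}
\end{center}

\begin{thebibliography}{99}

\bibitem{AC} A. Adhikari and S. Cao. Correlation decay for finite lattice gauge theories at weak coupling. arXiv:2202.10375.

\bibitem{ABM} L. Affonso, R. Bissacot and J. Maia. Phase transitions in multidimensional long-range random field Ising models. arXiv:2307.14150.

\bibitem{ABMRW} L. Affonso, R. Bissacot, J. Maia, J. F. Rodrigues and K. Welsch. Cluster expansion and decay of correlations for multidimensional long-range Ising models. arXiv:2508.15666.

\bibitem{Cao} S. Cao. Wilson loop expectations in lattice gauge theories with finite gauge groups. \emph{Comm. Math. Phys.} 380 (2020). arXiv:2001.05627.

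\bibitem{Ch2018} S. Chatterjee. Yang--Mills for probabilists. In \emph{Probability and Analysis in Interacting Physical Systems}, Springer, 2019.

\bibitem{Ch2020} S. Chatterjee. Wilson loops in Ising lattice gauge theory. \emph{Comm. Math. Phys.} 377 (2020).

\bibitem{Finner} H. Finner. A generalization of H\"older's inequality and some probability inequalities. \emph{Ann. Probab.} 20 (1992).

\bibitem{FLV} M. P. Forsstr\"om, J. Lenells and F. Viklund. Wilson loops in finite Abelian lattice gauge theories. arXiv:2001.07453.

\bibitem{FV} M. P. Forsstr\"om and F. Viklund. Free energy and quark potential in Ising lattice gauge theory via cluster expansions. \emph{Int. Math. Res. Not.} 2025, no. 12. arXiv:2304.08286.

\bibitem{FrV} S. Friedli and Y. Velenik. \emph{Statistical Mechanics of Lattice Systems}. Cambridge University Press, 2017.

\bibitem{FS} J. Fr\"ohlich and T. Spencer. The phase transition in the one-dimensional Ising model with $1/r^2$ interaction energy. \emph{Comm. Math. Phys.} 84 (1982).

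\bibitem{GH} J. Greensite and R. H\"ollwieser. Double-winding Wilson loops and monopole confinement mechanisms. arXiv:1411.5091.

\bibitem{Imbrie} J. Z. Imbrie. Decay of correlations in the one-dimensional Ising model with $J_{ij}=|i-j|^{-2}$. \emph{Comm. Math. Phys.} 85 (1982).

\bibitem{KP} R. Koteck\'y and D. Preiss. Cluster expansion for abstract polymer models. \emph{Comm. Math. Phys.} 103 (1986), 491--498.

\bibitem{LMR} L. Laanait, A. Messager and J. Ruiz. Discontinuity of the Wilson string tension in the 4-dimensional lattice pure gauge Potts model. \emph{Comm. Math. Phys.} 126 (1989).

\bibitem{Seiler} E. Seiler. \emph{Gauge Theories as a Problem of Constructive Quantum Field Theory and Statistical Mechanics}. Lecture Notes in Physics 159, Springer, 1982.

\bibitem{SV} K. Szlach\'anyi and P. Vecserny\'es. Cluster expansion in terms of knots in gauge theories with finite non-Abelian gauge groups. \emph{J. Math. Phys.} 30 (1989).

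\end{thebibliography}

\end{document}
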